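\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmI}{Theorem (Igonin \cite{ig}; see also \cite{igma})}
\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\so}{\mathfrak{so}_3}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\p}{\partial}

\title{\bf On the classification of nonlocal symmetries\\ for the Krichever--Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find all shadows of nonlocal symmetries, and all cosymmetries, of the nonsingular Krichever--Novikov equation in arbitrary finite-dimensional analytic coverings. They are given by one residue formula on the spectral elliptic curve. We lift the shadows to infinite-dimensional coverings and compute the entire symmetry algebras of these coverings. Voj\v{c}\'ak's conjecture that his nonlocal symmetries commute turns out to be false for every choice of lifts. His inversion of the fourth-order recursion operator is extended to an action of the whole field of elliptic functions.

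\smallskip\noindent{\bf PACS} 02.30.Ik, 02.30.Jr

\noindent{\bf Keywords:} Krichever--Novikov equation, nonlocal symmetries, coverings, recursion operators
\end{abstract}

The Krichever--Novikov (KN) equation \cite{kn}
\begin{equation}\label{kn}
u_t=u_{xxx}-\frac32\frac{u_{xx}^2}{u_x}+\frac{P(u)}{u_x},\qquad P(u)=u^3+c_1u+c_0,
\end{equation}
is the basic scalar evolution equation with an elliptic spectral parameter. We assume throughout that $P$ has simple roots. All functions are complex-analytic and depend on finitely many coordinates, and all considerations are local, in the domain $u_x\ne0$.

Recall \cite{kv} that a \emph{covering} over (\ref{kn}) is an extension of the total derivatives $D_x,D_t$ to additional, nonlocal, variables such that they still commute. The number of these variables is its dimension. A \emph{first integral} is a function annihilated by $D_x$ and $D_t$, and we call a covering \emph{irreducible} if its local first integrals are constant. Near a generic point, any finite-dimensional covering is a family of irreducible ones.

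A \emph{shadow} is a solution $G$ of the linearized equation in a covering, and a \emph{cosymmetry} is a solution of the adjoint equation. A \emph{full nonlocal symmetry} is a derivation $\delta$ of the functions on the covering which kills $x,t$ and commutes with $D_x,D_t$. It is called a \emph{lift} of the shadow $\delta u$. Put
\[
\sigma=\frac{u_{xxx}}{u_x}-\frac32\frac{u_{xx}^2}{u_x^2},\qquad v=\frac{2P}{3u_x^2},\qquad H=\sigma+\frac32v,\qquad \kappa=\sigma+\frac12v .
\]
Then (\ref{kn}) reads $u_t=u_xH$, and for $G=u_x\eta$ the linearized equation becomes
\begin{equation}\label{lin}
\eta_t=\eta_{xxx}+\left(3\sigma-\tfrac32v\right)\eta_x .
\end{equation}
We call $\eta$ a shadow as well, and write $\delta_\eta$ for the variation of local functions with $\delta_\eta u=u_x\eta$.

Equation (\ref{kn}) has recursion operators $\cR_1$ and $\cR_2$ of orders 4 and 6 \cite{sok,ds}. For $c_0c_1\neq0$, Voj\v{c}\'ak \cite{voj} inverted $\cR_1$ in a six-dimensional covering, which we denote by $\tau_V$. He obtained six shadows $V_1,\dots,V_6$ and the hierarchies $\cR_1^{-j}(V_i)$. He did not find lifts of the $V_i$, and conjectured that they commute once their commutators are suitably defined. Later Anco et al.\ \cite{anco} found a hierarchy of nonlocal symmetries involving $x$, $t$ and potentials of local conservation laws. Adler \cite{ad1,ad2} constructed parameter-dependent negative flows from squared eigenfunctions and from lattice equations.

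These works give particular families, which leaves two problems: to find \emph{all} shadows, and to determine the Lie algebra formed by their lifts. We solve the first for all finite-dimensional coverings and the second for the coverings defined by the Lax pair. The ingredients of the answer are familiar from other equations. They are loop algebras of nonlocal symmetries \cite{gh}, the elliptic algebra of the Landau--Lifshitz equation \cite{djkm,rs}, and non-isospectral symmetries \cite{os}. Our proof of completeness rests on Igonin's description \cite{ig} of the coverings over (\ref{kn}).

We first write the zero-curvature representation in a convenient form, cf.\ \cite{im}. Identify $\so(\C)$ with $\C^3$ under the cross product, and denote the standard bilinear form by a dot. Let $u_1,u_2,u_3$ be the roots of $P$, and set
\[
e_j=\tfrac23u_j,\qquad J=\operatorname{diag}(e_1,e_2,e_3),\qquad Q_j(u)=\frac{(u-u_j)^2-P'(u_j)}{2\sqrt{-P'(u_j)}} .
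\]
Then $Q\cdot Q=0$, $Q'\cdot Q'=-1$ and $Q\cdot JQ=\frac23P$. We choose the signs of the square roots so that $Q\times Q'=Q$. The vectors $s=Q(u)/u_x$, $s_x$ and $n=s_{xx}+\sigma s$ form a basis with
\begin{equation}\label{frame}
s\cdot n=1,\quad s_x\cdot s_x=-1,\quad s\times s_x=s,\quad s\times n=s_x,\quad s_x\times n=n,\quad n_x=-\sigma s_x .
\end{equation}
Their other scalar products vanish, and $s\cdot Js=v$.

Let $\wp(z)$ be the Weierstrass function with $\wp'^2=4\prod(\wp-e_j)$, let $E$ be its period torus, and let $\p=d/dz$. Put $w_j=\sqrt{\wp-e_j}=z^{-1}+O(z)$, $W=\operatorname{diag}(w_1,w_2,w_3)$, and
\begin{equation}\label{lax}
\alpha=A\,dx+B\,dt,\qquad A=Ws,\qquad B=-W(2n+\kappa s)+2(\p W)s .
\end{equation}
We have $Wa\times Wb=-(\p W)(a\times b)$, $Ws\times(\p W)s=-W(s\times Js)$ and $s\times Js=vs_x-\frac12v_xs$. These give
\begin{equation}\label{zc}
A_t-B_x+A\times B=W(s_t-Hs_x+H_xs).
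\end{equation}
Thus the connection $\nabla X=dX-\alpha\times X$, where $d=dx\,D_x+dt\,D_t$, is flat by virtue of (\ref{kn}).

A meromorphic $\C^3$-valued function $M(z)$ is called \emph{automorphic} if all $M_j/w_j$ are elliptic. Its components are sections of nontrivial line bundles of degree zero on $E$. By the Riemann--Roch theorem, \emph{there is exactly one automorphic function with any prescribed finite collection of principal parts}. The cross product of automorphic functions is automorphic, and their scalar product is elliptic. An automorphic function \emph{on a covering} is a finite sum of automorphic functions multiplied by functions on that covering.

Now let $S\subset E$ be a finite set containing $0$, with representatives of its points fixed in $\C$. For $p\in S\setminus\{0\}$ introduce formal series $\Psi_p\in SO_3(\C[[z-p]])$ and $\Theta_p\in\C^3[[z-p]]$ by
\[
\nabla\Psi_p=0,\qquad \p\Psi_p=\Theta_p\times\Psi_p
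\]
(column by column). Then $\nabla\Theta_p=\p\alpha$. At $p=0$ there is a series $\Phi\in z^{-1/2}\C^3[[z]]$ with \emph{local} coefficients such that $\nabla\Phi=0$ and $\Phi\cdot\Phi=1$, see Lemma~\ref{L1}. We put $\Psi_0=\Phi$. The same lemma provides a Laurent series $\Theta_0$ with
\begin{equation}\label{th0}
\nabla\Theta_0=\p\alpha,\qquad \Phi\cdot\Theta_0=\sqrt{z/2}\,\Big(\frac{6t}{z^3}-\frac{x}{z^2}+\sum_{j\ge1}r_jz^{j-2}\Big),
\end{equation}
where the $r_j$ are potentials of local conservation laws. Let $\tau_S$ be the covering whose nonlocal variables are the $r_j$ and, for $p\ne0$, the matrices $\Psi_p(p)$ and the Taylor coefficients of $\Theta_p$.

Consider the Lie algebra
\begin{equation}\label{alg}
\mathfrak L_S=\operatorname{Vect}(E\setminus S)\ltimes\Big(z^{1/2}\C((z))\oplus\bigoplus_{p\in S\setminus\{0\}}\so((z-p))\Big).
\end{equation}
Its elements are $\ell=f\p+(\xi_p)_{p\in S}$, where $f$ is elliptic with poles in $S$. The summand containing $\xi_0$ is abelian, and $[f\p,\xi_p]=f\p\xi_p$. Define
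\begin{equation}\label{main}
\eta_\ell=\sum_{p\in S}\res_p\,A\cdot\big(f\Theta_p-\Psi_p\xi_p\big)\,dz .
\end{equation}
Only finitely many nonlocal variables enter this expression.

\begin{theorem}\label{T1}
Every $\eta_\ell$ is a shadow. Conversely, let $\eta$ be a shadow in an arbitrary irreducible finite-dimensional covering $\tau$ over (\ref{kn}). Then, near a generic point, $\eta=\eta_\ell$ for some $S$ and $\ell$.

More precisely, this equality holds on the Whitney product $\tau\times\tau_S$. The function $f$ is a fixed elliptic function, and the $\xi_p$ are finite sums of negative powers whose coefficients are first integrals of the product.
\end{theorem}

The first integrals are the integration constants relating the two sets of nonlocal variables, and they are constant on every solution.

Theorem~\ref{T1} also describes the cosymmetries. Indeed, $\gamma$ is a cosymmetry if and only if $\theta=u_x\gamma$ satisfies $\theta_t=D_x\big(\theta_{xx}+(3\sigma-\frac32v)\theta\big)$. The potential of this conservation law solves (\ref{lin}). Hence \emph{the cosymmetries in finite-dimensional coverings are exactly the functions $u_x^{-1}D_x\eta_\ell$}, in the same sense.

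The elements $\xi_0$ give local symmetries. The elements $\xi_p$ with $p\neq0$ give the squared eigenfunctions $A\cdot\Psi_p\xi_p$ and their $z$-derivatives. The elements with $f\ne0$ are non-isospectral. For example, if $2p\ne0$, then $f=\wp'(p)/(\wp(z)-\wp(p))$ yields the shadow
\[
A(p)\cdot\big(\Theta_p(p)+\Theta_{-p}(-p)\big)+3\wp'(p)\,t .
\]

To lift the shadows, let $M_\ell$ be the automorphic function whose principal parts are those of $\Psi_p\xi_p-f\Theta_p$, $p\in S$. The series $N_p=\Psi_p\xi_p-f\Theta_p-M_\ell$ are then regular. Define $\delta_\ell$ by
\begin{equation}\label{lift}
\delta_\ell u=u_x\eta_\ell,\qquad \delta_\ell\Psi_p=N_p\times\Psi_p\quad(p\neq0),\qquad \delta_\ell(\Phi\cdot\Theta_0)=\Phi\cdot\p N_0 .
\end{equation}

\begin{theorem}\label{T2}
The covering $\tau_S$ is irreducible. The map $\ell\mapsto\delta_\ell$ is an isomorphism of $\mathfrak L_S$ onto the Lie algebra of all full nonlocal symmetries in $\tau_S$. Every shadow in $\tau_S$ equals $\eta_\ell$ for some $\ell\in\mathfrak L_S$, and hence has a lift. Finally, $\eta_\ell=0$ if and only if $f=0$ and the $\xi_p$ contain no negative powers.
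\end{theorem}

We turn to recursion operators, understood in the sense of Guthrie \cite{gut,mar}. Let $g$ be an elliptic function and $\eta$ a shadow. At $p=0$ and at each pole $p$ of $g$, take a regular formal solution $N_p$ of $\nabla N_p=\delta_\eta\alpha$. Such solutions exist after adjoining nonlocal variables (for $p=0$ see Lemma~\ref{L1}). Put
\begin{equation}\label{rec}
\cR[g]\,\eta=-\sum_p\res_p\,g\,A\cdot N_p\,dz .
\end{equation}

\begin{theorem}\label{T3}
For every elliptic function $g$, $\cR[g]$ is a recursion operator. With a suitable choice of integration constants,
\[
\cR[1]=\mathrm{id},\qquad \cR[g]\,\cR[h]=\cR[gh],\qquad \cR[g]\,\eta_\ell=\eta_{g\ell},
\]
where $S$ is assumed to contain the poles of $g$. In terms of $G=u_x\eta$ we have $\cR_1=\cR[4\wp]$ and $\cR_2=\pm\cR[4\wp']$.
\end{theorem}

Thus (\ref{rec}) inverts every nonzero element of $\C[\cR_1,\cR_2]$. The main theorem of \cite{voj} is the case $g=1/(4\wp)$.

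In the next two statements $c_0c_1\ne0$, and $\pm\nu$ are the zeros of $\wp$.

\begin{prop}\label{P1}
The covering $\tau_V$ is locally equivalent to the one with nonlocal variables $\Psi_\nu(\nu)$ and $\Psi_{-\nu}(-\nu)$. The $V_i$ form a basis of the shadows $u_x\eta_\ell$ with $f=0$, $\xi_0=0$ and $\xi_{\pm\nu}\in(z\mp\nu)^{-1}\so$. Every shadow in $\tau_V$ is a linear combination of the $V_i$ and a local symmetry.
\end{prop}

By Theorem~\ref{T2}, the corresponding lifts of the $V_i$ generate the non-abelian algebra
\[
\bigoplus_\pm\,(z\mp\nu)^{-1}\so[(z\mp\nu)^{-1}].
\]
By Theorem~\ref{T3}, the hierarchies of \cite{voj} correspond to poles of higher order at $\pm\nu$. The failure of commutativity does not depend on our choice of covering or lifts.

\begin{prop}\label{P2}
Suppose that $V_2$ and $V_6$ have lifts in some covering $\tilde\tau$ over $\tau_V$. Then the commutator of these lifts has a nonzero shadow, and $\tilde\tau$ is infinite-dimensional.
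\end{prop}

This disproves the conjecture of \cite{voj}, and shows that no finite extension of $\tau_V$ carries lifts of all the $V_i$.

We close by noting two questions that are not treated here. One is the classification for $P$ with multiple roots, where the curve $E$ degenerates. The other, posed in \cite{voj}, is whether the nonlocal cosymmetries come from nonlocal conservation laws.

\section*{Appendix A: Proof of Theorem 1}

We shall use the expansions
\[
A=\frac sz-\frac z2Js+O(z^3),\qquad B=-\frac{2s}{z^2}-\frac{2n+\kappa s}{z}-Js+O(z),
\]
and the following variations, where $\delta=\delta_\eta$:
\begin{equation}\label{var}\tag{A.1}
\begin{aligned}
\delta s&=\eta s_x-\eta_xs,&\delta n&=\eta_xn-(\eta_{xx}+\sigma\eta)s_x,\\
\delta\sigma&=\eta_{xxx}+2\sigma\eta_x+\sigma_x\eta,\qquad&\delta v&=v_x\eta-2v\eta_x .
\end{aligned}
\end{equation}
Linearizing (\ref{zc}) shows that $\eta$ is a shadow if and only if $\nabla(\delta_\eta\alpha)=0$. Note also that $\delta_\eta A$ determines $\eta$.

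The first lemma is the usual formal diagonalization, cf.\ \cite{drs}.

\begin{lemma}\label{L1}
{\rm(i)} There is a series $\Phi=\sqrt{z/2}\,(s/z+O(1))$ with local coefficients such that $\nabla\Phi=0$ and $\Phi\cdot\Phi=1$. The operator $\nabla_x$ is bijective on Laurent series orthogonal to $\Phi$.

{\rm(ii)} Let $\omega$ be a Laurent series of $\C^3$-valued $1$-forms with $\nabla\omega=0$. Then $\Phi\cdot\omega$ is closed. For each series $r$ in half-integer powers with $dr=\Phi\cdot\omega$, there is a unique Laurent series $N$ with $\nabla N=\omega$ and $\Phi\cdot N=r$.

{\rm(iii)} For any shadow $\eta$,
\[
\Phi\cdot\p\alpha=\sqrt{z/2}\,\big(6z^{-3}dt-z^{-2}dx+O(z^{-1})\big),\qquad
\Phi\cdot\delta_\eta\alpha=\sqrt{z/2}\,\big(-z^{-1}d\eta+O(1)\big).
\]
If $\nabla N=\delta_\eta\alpha$ and $\Phi\cdot N=\sqrt{z/2}\,(-\eta/z+O(1))$, then $N$ is regular.
\end{lemma}

\begin{proof}
Put $\epsilon=z^{1/2}$ and use the basis $(E_+,E_0,E_-)=(s/\epsilon,\,s_x,\,\epsilon n)$, whose Gram matrix is constant. In this basis $\nabla_x=D_x+\epsilon^{-1}\Lambda+O(\epsilon)$, where
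\[
\Lambda E_+=E_0,\qquad\Lambda E_0=E_--E_+,\qquad\Lambda E_-=-E_0 .
\]
The map $\Lambda$ kills $E_++E_-$ and is invertible on the orthogonal complement of this vector. Hence there is a unique $X=E_++E_-+O(\epsilon)$, with correction in that complement, such that $\nabla_xX$ is proportional to $X$. It is found recursively, and by uniqueness it is odd in $\epsilon$. Normalizing $X$ gives $\Phi$ with $\nabla_x\Phi=0$.

The operator $\epsilon\nabla_x=\Lambda+O(\epsilon)$ preserves $\Phi^\perp$ and is invertible there. Since $\nabla_t\Phi\in\Phi^\perp$ is killed by $\nabla_x$, it vanishes. This proves (i).

For (ii), let $N^\perp\in\Phi^\perp$ solve $\nabla_xN^\perp=\omega_x^\perp$. Then $\nabla_tN^\perp-\omega_t^\perp$ is killed by $\nabla_x$ and so vanishes. Take $N=N^\perp+r\Phi$.

The first steps of the recursion give
\[
\sqrt{2/z}\,\Phi=\frac sz+n+\frac\kappa2s+z\Big(-\frac\kappa2n+\frac{2\kappa_x+v_x}4s_x+(\cdots)s\Big)+O(z^2).
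\]
Together with (\ref{var}) and (\ref{lin}), this yields the two expansions in (iii).

Finally, in the basis above $\delta A=\epsilon^{-2}\eta E_0+O(\epsilon^{-1})$. Therefore $N^\perp=\frac{\eta}{2\epsilon}(E_+-E_-)+O(1)$, while $r\Phi=-\frac\eta{2\epsilon}(E_++E_-)+O(1)$. So $N+\eta n$ has regular coordinates in this basis. As $N$ contains only integer powers of $z$, it is regular.
\end{proof}

\begin{lemma}\label{L2}
Let $\omega$ be an automorphic $1$-form on a covering, with poles in $S$. For $p\in S$ let $Y_p$ be Laurent series with $\nabla Y_p=\omega$, and let $M$ be the automorphic function with the same principal parts as the $Y_p$. Then $\eta=-\sum_{p\in S}\res_pA\cdot Y_p\,dz$ is a shadow, and $\delta_\eta\alpha=\omega-\nabla M$.
\end{lemma}

\begin{proof}
By the residue theorem, replacing $(\omega,Y_p)$ with $(\omega-\nabla M,Y_p-M)$ does not change $\eta$. So assume that all $Y_p$ are regular. Then $\omega$ has poles only at $0$. Write $Y_0=Y^0+Y^1z+\cdots$, so that $\eta=-s\cdot Y^0$.

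The principal part of $\omega_x=\nabla_xY_0$ is $-z^{-1}s\times Y^0$. Hence $\omega_x=-W(s\times Y^0)$. This function is odd in $z$, so $D_xY^0=s\times Y^1$. Writing $Y^1=an+bs_x+(\cdots)s$ and using (\ref{frame}), we obtain, for some function $c$,
\[
Y^0=-\eta n+\eta_xs_x+cs,\qquad a=\eta_{xx}+\sigma\eta+c,\qquad b=c_x-\sigma\eta_x .
\]
Thus $-s\times Y^0=\delta s$, so $\omega_x=\delta A$. Also $a_x-b=\delta\sigma$. The scalar product of $s$ with the coefficient of $z$ in $\nabla_xY_0=\delta A$ gives $a_x+b=-\frac12\delta v$. Hence $\delta\kappa=-2b$.

The principal part of $\omega_t=\nabla_tY_0$ is therefore
\[
\frac{2s\times Y^0}{z^2}+\frac{2s\times Y^1+(2n+\kappa s)\times Y^0}{z}
=-\frac{2\delta s}{z^2}-\frac{\delta(2n+\kappa s)}{z}.
\]
This is the principal part of $\delta B$, so $\omega=\delta_\eta\alpha$. Since $\nabla\omega=\nabla^2Y_0=0$, the function $\eta$ is a shadow.
\end{proof}

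Taking $\omega=-f\p\alpha$ and $Y_p=\Psi_p\xi_p-f\Theta_p$ proves the first claim of Theorem~\ref{T1}, together with
\begin{equation}\label{key}\tag{A.2}
\delta_{\eta}\alpha=-f\p\alpha-\nabla M
\end{equation}
for $\eta=\eta_\ell$ and $M=M_\ell$. The main point of the converse is that \emph{every} shadow satisfies such a relation.

Let $\fK$ be the Lie algebra of automorphic functions with poles only at $0$. It is generated by $W\C^3$, as one sees by induction on the order of the pole. We use the following result.

\begin{thmI}
Near any point of the infinite prolongation of (\ref{kn}) there is a sequence of epimorphisms of Lie algebras $\cdots\to\ff_2\to\ff_1$ with the following properties.

{\rm(a)} A finite-dimensional covering determines an action of $\ff_k$ on its fibre, for all $k$ sufficiently large compared with the jet order of its coefficients. Locally the covering is recovered from this action, and morphisms of coverings correspond to equivariant maps of fibres.

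{\rm(b)} Each $\ff_k$ is obtained from $\fK$ by finitely many central extensions.

{\rm(c)} Any subalgebra of finite codimension in $\ff_k$ contains an ideal of $\ff_k$ of finite codimension.
\end{thmI}

We write $\ff=\ff_k$ with $k$ large. By (a), invariants of the action are the same as first integrals. So a covering is irreducible exactly when the action is transitive at generic points.

For distinct $p_1,\dots,p_l\in E\setminus\{0\}$, consider the covering formed by the series $\Psi_{p_i}$ modulo $(z-p_i)^m$. Its fibre is a Lie group with Lie algebra $\mathfrak g=\bigoplus_i\so\otimes\C[z]/(z-p_i)^m$. Right translations are automorphisms of the covering, so the action of $\ff$ is given by a homomorphism $\ff\to\mathfrak g$.

\begin{lemma}\label{L3}
This homomorphism is surjective.
\end{lemma}

\begin{proof}
It suffices to show that any first integral $F$ is constant. Inspecting the highest derivative in $D_xF=0$ shows that $F$ does not depend on $u_x,u_{xx},\dots$. Splitting $D_xF=0$ by powers of $u_x$ then shows that $F$ does not depend on $x$ and $u$, and is killed by the vector fields corresponding to $WQ(u)$. These vectors span $W\C^3$, which generates $\fK$, and $\fK$ maps onto $\mathfrak g$. Thus $F=F(t)$, and $D_tF=0$ makes it constant.
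\end{proof}

\begin{lemma}\label{L4}
Let $\eta$ be a shadow in an irreducible finite-dimensional covering $\tau$. Near a generic point of $\tau$, there is a unique pair consisting of an elliptic function $f$ and an automorphic function $M$ on $\tau$ for which (\ref{key}) holds.
\end{lemma}

\begin{proof}
For fixed $z\ne0$ consider the linear system for $X=(M,f,c)\in\C^5$,
\begin{equation}\label{sys}\tag{A.3}
\nabla M+f\,\p\alpha+c\,\delta_\eta\alpha=0,\qquad df=dc=0 .
\end{equation}
It defines a linear covering over $\tau$. Fix a generic point $b$ of $\tau$.

\emph{Step 1. For all but finitely many $z\in E$, the germs at $b$ of solutions of (\ref{sys}) form a line, and $c\ne0$ on its nonzero elements.}

Let $\mathfrak h\subset\ff$ be the isotropy algebra of $b$. It has finite codimension. By (a) and transitivity, germs of solutions correspond to $\mathfrak h$-invariant vectors in the fibre $\C^5$ over $b$. Let $\pi_z:\ff\to\so$ be the homomorphism of Lemma~\ref{L3} with $l=m=1$ and $p_1=z$, and let $T_z$ be the corresponding module $\C^3$. The triangular form of (\ref{sys}) shows that the action of $\mathfrak h$ on $\C^5$ is given by $\pi_z$ and two $T_z$-valued cocycles, arising from $\p\alpha$ and $\delta_\eta\alpha$. It is therefore enough to prove that $T_z^{\mathfrak h}=0$ and that the first cocycle is a basis of $H^1(\mathfrak h,T_z)$.

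Every ideal of finite codimension in $\fK$ contains $g\fK$ for some nonzero $g\in\C[\wp]$. Indeed, $\fK$ is the sum of its three coordinate subspaces $\fK_j$. For $i\ne j$, the square of the adjoint action of the $i$th column of $W$ multiplies $\fK_j$ by $e_i-\wp$. So the ideal meets $\fK_j$ in a $\C[\wp]$-submodule of finite codimension. Since $\fK/g\fK$ is a sum of truncated current algebras, it also follows that any epimorphism $\fK\to\so$ is, up to an automorphism of $\so$, evaluation at a point.

By (c) and the preceding paragraph, $\mathfrak h$ contains an ideal $\mathfrak i$ of $\ff$, of finite codimension, whose image in $\fK$ has the form $g\fK$. By Lemma~\ref{L3}, $\pi_z(\mathfrak i)=0$ for at most $\frac13\dim(\ff/\mathfrak i)$ points $z$. Exclude these points. Then $\pi_z(\mathfrak i)=\so$, so $T_z^{\mathfrak i}=0$, and the restriction map $H^1(\mathfrak h,T_z)\to H^1(\mathfrak i,T_z)$ is injective.

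By (b), $\ff$ acts nilpotently on $\mathfrak n=\ker(\ff\to\fK)$. Hence $\pi_z(\mathfrak n)=0$, and $\pi_z$ is given by evaluation at some point $p$, where $g(p)\neq0$. A cocycle on $\mathfrak i$ restricts to a homomorphism of $\mathfrak i$-modules $\mathfrak i\cap\mathfrak n\to T_z$. This homomorphism vanishes because $T_z$ is simple and nontrivial. So $H^1(\mathfrak i,T_z)=H^1(g\fK,T_z)$.

Let $\mathfrak k\subset g\fK$ be the kernel of evaluation at $p$. By Whitehead's lemma for $\so$, the space $H^1(g\fK,T_z)$ embeds into $\operatorname{Hom}_{g\fK}(\mathfrak k/[\mathfrak k,\mathfrak k],T_z)$. The bracket is $\C[\wp,\wp']$-bilinear, so $[\mathfrak k,\mathfrak k]$ can be computed locally on $E\setminus\{0\}$. It consists of the elements of $g^2\fK$ that vanish to second order at $p$. Hence
\[
\mathfrak k/[\mathfrak k,\mathfrak k]\cong T_z\oplus g\fK/g^2\fK ,
\]
and $g\fK$ acts trivially on the second summand. Thus $\dim H^1(\mathfrak i,T_z)\le1$.

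Finally, $\pi_z$ and the cocycle of $\p\alpha$ make up the epimorphism $\ff\to\so\ltimes\C^3$ of Lemma~\ref{L3} with $l=1$, $m=2$. The image of $\mathfrak i$ is an ideal projecting onto $\so$, so it is the whole algebra. Hence this cocycle is not a coboundary on $\mathfrak i$. This completes Step~1.

\emph{Step 2. The solution with $c=1$ has the required dependence on $z$.}

Suppose that the coefficients of $\tau$ and of (\ref{sys}) involve $u_{kx}$ only for $k\le m$. By the $x$-part of (\ref{sys}), so do its solutions. Hence (\ref{sys}) is equivalent to a system $Z_iX=C_iX$ on the finite-dimensional manifold with coordinates $x,t,u,\dots,u_{(m+3)x}$ and the nonlocal variables. Here the $Z_i$ are the truncations of $D_x,D_t$ and the fields $\p/\p u_{kx}$ with $m<k\le m+3$. The entries of the $C_i$ are polynomials in $w_1,w_2,w_3$.

Since $\tau$ is irreducible, the iterated brackets of the $Z_i$ span the tangent space at the generic point $b$. Taking brackets, we rewrite the system as a connection together with linear algebraic constraints on $X$. Add the curvature conditions to these constraints, and then add all covariant derivatives of the constraints. All coefficients remain polynomial in the $w_j$. By analyticity, a vector at $b$ is the value of a solution if and only if it satisfies all the resulting constraints.

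By Step 1, the constraints at $b$ have rank $4$ over $\C(w_1,w_2,w_3)$. Four of them stay independent at all points $b'$ near $b$. By Cramer's rule, the solution $X(b',z)$ with $c=1$ is a ratio of polynomials in the $w_j$, with degrees bounded independently of $b'$. So it is meromorphic in $z$, and the order of its poles at the periods is bounded.

On the other hand, $X(b',z)$ is obtained from $X(b,z)$ by parallel transport along a segment, and this transport is holomorphic in $z$ away from the periods. So the other poles of $X(b',\cdot)$ are bounded by those of $X(b,\cdot)$. Thus all the $X(b',\cdot)$ lie in one finite-dimensional space of meromorphic functions. Their coordinates in this space are analytic in $b'$, by interpolation at finitely many values of $z$.

A shift of $z$ by a period acts on $\alpha$ by a constant rotation. The uniqueness in Step 1 now shows that $f$ is elliptic and $M$ is automorphic. It also shows that the pair is unique.
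\end{proof}

We can now finish the proof of Theorem~\ref{T1}. Take $f$ and $M$ from Lemma~\ref{L4}, let $S$ contain $0$ and their poles, and pass to $\tau\times\tau_S$. For $p\ne0$ the form
\[
d\big(\Psi_p^{-1}(M+f\Theta_p)\big)=-\Psi_p^{-1}\delta_\eta\alpha
\]
is regular at $p$. So the coefficients of the principal part $\xi_p$ of $\Psi_p^{-1}(M+f\Theta_p)$ are first integrals, and $\Psi_p\xi_p-f\Theta_p-M$ is regular.

At $0$, let $\xi_0$ consist of the negative powers in $\Phi\cdot(M+f\Theta_0)-\sqrt{z/2}\,\eta/z$. By Lemma~\ref{L1}(iii), its coefficients are first integrals and $\Phi\xi_0-f\Theta_0-M$ is regular.

Thus $M=M_\ell$ for $\ell=f\p+(\xi_p)$. Comparing the relations (\ref{key}) for $\eta$ and $\eta_\ell$ gives $\eta=\eta_\ell$.\qed

\section*{Appendix B: Proof of Theorem 2}

\emph{Irreducibility.} We first show that the conservation laws $dr_j$ are independent modulo exact ones. Otherwise $\res_0\xi\,\Phi\cdot\p A\,dz$ is a total $x$-derivative for some nonzero linear combination $\xi$ of $z^{-1/2},z^{-3/2},\dots$.

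For an arbitrary function $\eta$, let $N^\perp\in\Phi^\perp$ solve $\nabla_xN^\perp=(\delta_\eta A)^\perp$. Then $\delta_\eta\Phi=N^\perp\times\Phi$ by Lemma~\ref{L1}(i), and
\[
\delta_\eta(\Phi\cdot\p A)=\p(\Phi\cdot\delta_\eta A)-D_x(\p\Phi\cdot N^\perp),\qquad
\Phi\cdot\delta_\eta A=\eta D_x(A\cdot\Phi)-\eta_xA\cdot\Phi .
\]
So the vanishing of the variational derivative means that $\res_0(\p\xi)A\cdot\Phi\,dz$ is constant. Since $\res_0z^{-1/2}A\cdot\Phi\,dz$ is a nonzero constant, $\eta_\ell=0$ for $\ell=\xi_0=\p\xi+cz^{-1/2}$ with some $c\in\C$. Then $\nabla M_\ell=0$, where $M_\ell\ne0$ is local. This contradicts Lemma~\ref{L4} for the zero-dimensional covering.

Now truncate the series $\Psi_p$ and keep $r_1,\dots,r_m$. The action of $\ff$ on this subcovering is a homomorphism $\ff\to\mathfrak g\oplus\C^m$. It is onto $\mathfrak g$ by Lemma~\ref{L3}, and onto $\C^m$ by what we have just shown. Since $\mathfrak g$ is perfect, it is surjective. Hence $\tau_S$ is irreducible.

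\emph{Shadows.} If $\eta_\ell=0$, then (\ref{key}) and Lemma~\ref{L4} give $f=0$ and $M_\ell=0$, so the $\xi_p$ have no negative powers. The converse is clear.

Let $\eta$ be any shadow in $\tau_S$. Apply Lemma~\ref{L4} in a finite-dimensional subcovering, and enlarge $S$ to a set $S'$ containing the poles of $f$ and $M$. The end of Appendix~A, carried out in $\tau_{S'}$, gives $\eta=\eta_\ell$ with $\ell\in\mathfrak L_{S'}$, because first integrals are now constants. For $p\in S'\setminus S$, the principal part of $\Psi_p\xi_p-f\Theta_p$ is that of $M$, so it does not depend on $\Psi_p(p)$ and $\Theta_p(p)$. Its leading coefficient then shows that $f$ and $\xi_p$ are regular at $p$. So we may take $\ell\in\mathfrak L_S$.

\emph{Lifts.} Write $\delta=\delta_\ell$. By (\ref{key}) we have $\nabla N_p=\delta\alpha$. Hence (\ref{lift}) preserves the equations $\nabla\Psi_p=0$ for $p\neq0$.

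At $p=0$, the series $\delta\Phi-N_0\times\Phi$ is flat and orthogonal to $\Phi$, so it vanishes. It follows that $d(\Phi\cdot\p N_0)=\delta(\Phi\cdot\p\alpha)$. Also $\Phi\cdot\p N_0=O(z^{-1/2})$, which agrees with (\ref{th0}) and $\delta x=\delta t=0$. So (\ref{lift}) defines the $\delta r_j$, and $\delta$ is a full nonlocal symmetry. For all $p\in S$ we have
\begin{equation}\label{rules}\tag{B.1}
\p\Psi_p=\Theta_p\times\Psi_p,\qquad\delta\Psi_p=N_p\times\Psi_p,\qquad\delta\Theta_p=\p N_p+N_p\times\Theta_p .
\end{equation}
For $p=0$, the difference of the two sides of each identity is flat and orthogonal to $\Phi$.

A symmetry with zero shadow multiplies each $\Psi_p$, $p\ne0$, on the right by a constant element of $\so[[z-p]]$, and shifts the $r_j$ by constants. This follows from irreducibility. Such a symmetry equals $\delta_\ell$ for exactly one $\ell$ with $f=0$ and without negative powers, since for such $\ell$ we have $N_p=\Psi_p\xi_p$ and $\Phi\cdot\p N_0=\p\xi_0$. Hence $\ell\mapsto\delta_\ell$ is bijective.

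\emph{Commutators.} Take two elements $\ell_1,\ell_2$ and drop the index $p$. The commutator $[\delta_1,\delta_2]$ acts on $\Psi$ and $\Theta$ by (\ref{rules}) with the regular series $N_{12}=\delta_1N_2-\delta_2N_1-N_1\times N_2$, and it sends $\alpha$ to $\nabla N_{12}$. Substituting $N_i=\Psi\xi_i-f_i\Theta-M_i$ and using (\ref{rules}), we get
\[
N_{12}=\Psi\big([\xi_1,\xi_2]+f_1\p\xi_2-f_2\p\xi_1\big)-(f_1\p f_2-f_2\p f_1)\Theta-M_{12},
\]
where
\begin{equation}\label{M12}\tag{B.2}
M_{12}=\delta_1M_2-\delta_2M_1+M_1\times M_2+f_1\p M_2-f_2\p M_1 .
\end{equation}
The function $M_{12}$ is automorphic with poles in $S$, and $N_{12}$ is regular. So $M_{12}=M_{[\ell_1,\ell_2]}$, and $[\delta_1,\delta_2]=\delta_{[\ell_1,\ell_2]}$.\qed

\section*{Appendix C: Proof of Theorem 3}

Apply Lemma~\ref{L2} to $\omega=h\,\delta_\eta\alpha$ and $Y_p=hN_p$. It shows that $\cR[h]\eta$ is a shadow, and that the series $hN_p-M$ are regular solutions associated with this shadow. Insert them into (\ref{rec}). The term with $M$ drops out by the residue theorem, and we obtain $\cR[g]\cR[h]\eta=\cR[gh]\eta$. The same argument with $N_p=\Psi_p\xi_p-f\Theta_p-M_\ell$ gives $\cR[g]\eta_\ell=\eta_{g\ell}$. For $h=1$ we have $M=0$, so $\cR[1]\eta=\eta$.

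To compute $\cR[4\wp]$, put $N=N_0-\eta A$, so that $\nabla_xN=-2\eta_xA$. Then $\cR[4\wp]\eta=-4\mu$, where $\mu$ is the coefficient of $z$ in $A\cdot N$. Write $N=an+bs_x+cs$ and $A=A_-n+A_0s_x+A_+s$. Up to $O(z^3)$,
\[
A_-=-\frac{vz}2,\qquad A_0=\frac{v_xz}4,\qquad A_+=\frac1z-\frac{yz}2,\qquad y=n\cdot Js=\frac{v_{xx}}6+\frac{\sigma v}3 ,
\]
where the last equality uses $\operatorname{tr}J=0$. The equation for $N$ becomes
\begin{align*}
a_x+(1+A_-)b-A_0a&=-2\eta_xA_-,\\
b_x-(\sigma+A_+)a+(1+A_-)c&=-2\eta_xA_0,\\
c_x-(\sigma+A_+)b+A_0c&=-2\eta_xA_+ .
\end{align*}
Put $a=-\eta+a^1z+\cdots$, $b=\eta_x+b^1z+\cdots$ and $c=-\eta/z+c^0+\cdots$. The first nontrivial order gives
\[
2a^1=\eta_{xx}+\kappa\eta+D_x^{-1}(H\eta_x),\qquad 2b^1=-\eta_{xxx}-(2\sigma-v)\eta_x-(\sigma+v)_x\eta,
\]
and $c^0=a^1-\kappa\eta-\eta_{xx}$. The next order gives
\[
D_x\Big(2\mu+Ha^1-\frac{3v}2(\kappa\eta+\eta_{xx})-b^1_x-\frac y2\eta\Big)=\frac{v_x}4(\kappa\eta+\eta_{xx})+\kappa b^1+\frac y2\eta_x .
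\]
Integrating by parts, we find
\begin{equation}\label{R1}\tag{C.1}
\cR[4\wp]=D_x^4+(4\sigma-2v)D_x^2+(2\sigma-v)_xD_x+H^2+2K-HD_x^{-1}\circ H_x-D_x^{-1}\circ K_x,
\end{equation}
where $K=\sigma_{xx}+\frac32\sigma^2+\frac56v_{xx}-\frac56\sigma v-\frac58v^2$.

We compare this with the formula for $\cR_1$ in \cite{ds,voj}. The fifth-order symmetry $G_2$ given there equals $u_xK$. Substituting the coefficients given there shows that the differential part of $u_x^{-1}\cR_1u_x$ is that of (\ref{R1}). Modulo total derivatives, the densities in the nonlocal part of $\cR_1$ are
\[
\rho_1=\sigma-\tfrac12v,\qquad\rho_2=\tfrac12\sigma^2+\tfrac56\sigma v+\tfrac18v^2 .
\]
By (\ref{var}), $u_x\,\delta\rho_1/\delta u=-H_x$ and $u_x\,\delta\rho_2/\delta u=-K_x$. So the nonlocal parts agree as well.

Finally, the $x$-parts of Lemmas~\ref{L1} and \ref{L2} are linear in $\eta$, and they remain valid when $\eta$ is taken in the skew field of pseudodifferential operators. So $g\mapsto\cR[g]$ is also a homomorphism from $\C[\wp,\wp']$ to that skew field. Hence $\cR[4\wp']^2=\prod_j(\cR_1-4e_j)$. By the relation of \cite{ds},
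\[
\cR_2^2=\cR_1^3+\tfrac{64}9c_1\cR_1+\tfrac{512}{27}c_0 ,
\]
which is the same operator. A pseudodifferential square root is unique up to sign, so $\cR_2=\pm\cR[4\wp']$.\qed

\section*{Appendix D: Proofs of Propositions 1 and 2}

\emph{Proof of Proposition~\ref{P1}.} Let $X_+,X_0,X_-$ be the standard basis of $\mathfrak{sl}_2$, and let $p_i,z_i,q_i$, $i=1,2$, be the nonlocal variables of \cite{voj}. Their defining relations say that
\[
\psi_i=\big(e^{q_iX_-}e^{z_iX_0}e^{p_iX_+}\big)^{-1}
\]
solves a linear problem with local coefficients. Its $x$-part is $A^{(i)}=(-1)^{i-1}(k_1X_0+k_2X_++k_3X_-)$, where
\[
u_x(k_1,k_2,k_3)=-\frac{\sqrt6}{12c_1\sqrt{c_0}}\big(c_1(c_1u+2c_0),\,-c_1^2u,\,u(c_1^2-4c_0u)\big).
\]
These three quadratic polynomials are linearly independent. So under an isomorphism $\mathfrak{sl}_2\cong\C^3$ we have $A^{(1)}=Cs$ with a constant invertible matrix $C$, and
\[
Cs\cdot Cs=-4(k_1^2+k_2k_3)=-v .
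\]
The quadratic form $C^TC+J$ thus vanishes on the conic $Q(u)$, so it is a scalar matrix $\lambda$. The trace of $C^TC$ is a multiple of the discriminant of $u_xk_1$ plus the polarized discriminant of $u_xk_2$ and $u_xk_3$. This sum is zero, so $\lambda=0$.

Hence, after a constant rotation and a choice of the sign of $\nu$, we have $A^{(1)}=A(\nu)$ and $A^{(2)}=A(-\nu)$. The $t$-parts agree too. Indeed, their difference is a local solution of $\nabla_xX=0$, and the splitting used in Lemma~\ref{L3} shows that such a solution vanishes.

Write
\[
u_x\psi_i^{-1}A^{(i)}\psi_i=(-1)^{i-1}(a_iX_+-b_iX_0-d_iX_-).
\]
Multiplying out the matrices shows that $V_1,\dots,V_6$ are nonzero constant multiples of
\[
b^+-a^+,\qquad a^+,\qquad a^-,\qquad d^--2b^-+a^-,\qquad d^+-a^+,\qquad b^-
\]
respectively, where $a^\pm=a_1\pm a_2$, and similarly for $b$ and $d$. So they form a basis of the stated space of shadows. Note that the residues of $\xi_{\pm\nu}$ are nonzero multiples of $X_-$ for $V_2$, and of $X_0$ for $V_6$.

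By Theorem~\ref{T2}, any shadow in $\tau_V$ is $\eta_\ell$ with $S=\{0,\pm\nu\}$. By Lemma~\ref{L4}, $M_\ell$ is a function on $\tau_V$. Let $p=\pm\nu$, and let $m$ be the larger of the pole orders of $f$ and $(z-p)\xi_p$ at $p$. Suppose that $m\geq1$. Then $\Theta_p(p)$ enters the coefficient of $(z-p)^{-m}$ in $M_\ell$ through
\[
\Theta_p(p)\times\Psi_p(p)\xi_{p,-m-1}-f_{-m}\Theta_p(p),
\]
where the subscripts denote Laurent coefficients. This expression is not identically zero, which is a contradiction. So $f$ is regular at $\pm\nu$, and the $\xi_{\pm\nu}$ have at most simple poles.

Next, $\Theta_0$ contains the term $\frac12r_1(s/z+\cdots)$, and $M_\ell$ does not depend on $r_1$. So $f(0)=0$. Thus $f$ has no poles and vanishes identically, and the claim follows.\qed

\smallskip
\emph{Proof of Proposition~\ref{P2}.} Let $\ell_2,\ell_6$ correspond to $V_2,V_6$, and let $\tilde\delta_2,\tilde\delta_6$ be arbitrary lifts in $\tilde\tau$. Adjoin the variables $\Theta_{\pm\nu}(\pm\nu)$ to $\tilde\tau$. The difference $(\tilde\delta_i-\delta_{\ell_i})\Psi_{\pm\nu}(\pm\nu)$ is flat, so it equals $\Psi_{\pm\nu}(\pm\nu)$ times a matrix of first integrals. Therefore
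\[
\tilde\delta_2V_6-\tilde\delta_6V_2=u_x\eta_{[\ell_2,\ell_6]}+\sum_{i=1}^6\lambda_iV_i,
\]
where the $\lambda_i$ are first integrals.

The element $[\ell_2,\ell_6]$ has double poles. By Theorem~\ref{T2}, the seven shadows on the right are linearly independent over $\C$. They are functions on an irreducible covering, so some generalized Wronskian of them with respect to $D_x,D_t$ is nonzero. Hence they are also independent over the first integrals of any larger covering. So the commutator has a nonzero shadow.

For the second claim, note that $\tilde\delta_i\alpha=-\nabla M_{\ell_i}$. If two symmetries act on $\alpha$ by $-\nabla M_1$ and $-\nabla M_2$, then their commutator acts by $-\nabla M_{12}$, with $M_{12}$ given by (\ref{M12}) for $f_1=f_2=0$. If $M_1$ and $M_2$ have poles of orders $1$ and $m$ at $\nu$, only the term $M_1\times M_2$ contributes to the order $m+1$.

Since $(\operatorname{ad}X_0)^mX_-\neq0$ for all $m$, repeated commutation with $\tilde\delta_6$ gives, for every $m$, an automorphic $M$ on $\tilde\tau$ that has a pole of exact order $m$ at $\nu$, while $\nabla M$ is regular there. Then $(z-\nu)^mM$ is a flat section with values in $\mathfrak g=\so\otimes\C[z]/(z-\nu)^m$, and its constant term is nonzero.

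If $\tilde\tau$ were finite-dimensional, this section would give an $\ff$-equivariant map from its fibre to $\mathfrak g$. By Lemma~\ref{L3}, the $\ff$-orbit of an element of $\mathfrak g$ with nonzero constant term has dimension at least $2m$. Hence $\dim\tilde\tau\ge2m$ for all $m$, a contradiction.\qed

\begin{thebibliography}{99}\small
\bibitem{ad1} V.E. Adler, Negative flows for several integrable models, arXiv:2310.11549.
\bibitem{ad2} V.E. Adler, 3D consistency of negative flows, arXiv:2407.09813.
\bibitem{anco} S.C. Anco, E.D. Avdonina, A. Gainetdinova, L.R. Galiakberova, N.H. Ibragimov, T. Wolf, Symmetries and conservation laws of the generalized Krichever--Novikov equation, arXiv:1407.1258.
\bibitem{djkm} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Landau--Lifshitz equation: solitons, quasi-periodic solutions and infinite-dimensional Lie algebras, J. Phys. A 16 (1983), 221--236.
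\bibitem{ds} D.K. Demskoi, V.V. Sokolov, On recursion operators for elliptic models, Nonlinearity 21 (2008), 1253--1264.
\bibitem{drs} V.G. Drinfeld, V.V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.
\bibitem{gut} G.A. Guthrie, Recursion operators and non-local symmetries, Proc. Roy. Soc. London A 446 (1994), 107--114.
\bibitem{gh} G.A. Guthrie, M.S. Hickman, Nonlocal symmetries of the KdV equation, J. Math. Phys. 34 (1993), 193--205.
\bibitem{ig} S. Igonin, Coverings and fundamental algebras for partial differential equations, J. Geom. Phys. 56 (2006), 939--998; arXiv:nlin/0301042.
\bibitem{igma} S. Igonin, G. Manno, On Lie algebras responsible for integrability of (1+1)-dimensional scalar evolution PDEs, arXiv:1810.09280.
\bibitem{im} S. Igonin, R. Martini, Prolongation structure of the Krichever--Novikov equation, J. Phys. A 35 (2002), 9801--9810.
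\bibitem{kv} I.S. Krasil'shchik, A.M. Vinogradov, Nonlocal trends in the geometry of differential equations, Acta Appl. Math. 15 (1989), 161--209.
\bibitem{kn} I.M. Krichever, S.P. Novikov, Holomorphic bundles over algebraic curves and nonlinear equations, Russian Math. Surveys 35:6 (1980), 53--79.
\bibitem{mar} M. Marvan, Reducibility of zero curvature representations with application to recursion operators, Acta Appl. Math. 83 (2004), 39--68.
\bibitem{os} A.Yu. Orlov, E.I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986), 171--179.
\bibitem{rs} A.G. Reyman, M.A. Semenov-Tian-Shansky, Lie algebras and Lax equations with spectral parameter on an elliptic curve, J. Soviet Math. 46 (1989), 1631--1640.
\bibitem{sok} V.V. Sokolov, On the Hamiltonian property of the Krichever--Novikov equation, Soviet Math. Dokl. 30 (1984), 44--46.
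\bibitem{voj} P. Voj\v{c}\'ak, On nonlocal symmetries for the Krichever--Novikov equation, arXiv:1111.5796.
\end{thebibliography}

\end{document}
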